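\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}

\title{An Exact Identity for Triangulations of Planar Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a counting identity that holds for every set of $n$ points in general position inside a triangle. Call an orientation of a triangulation \emph{centered} if each of the $n$ points has three out-neighbors and lies in their triangle. We show that every tournament on the points agrees with exactly one centered oriented triangulation. Hence these objects, weighted by a factor $2$ for each inner edge at a corner of the triangle, always number exactly $8^n$.

This gives the sharp base $8$ for the maximal number of triangulations that are centered, or centered at all but $o(n)$ points. For unrestricted triangulations the base remains open. The method also yields an exact law for the degrees in a natural random triangulation. Finally, we deduce that every point set in general position has a convex partition with interior degrees at most $4$, and a triangulation with interior degrees at most $12$.
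\end{abstract}

\section{Introduction} \label{sec:intro}

A \emph{triangulation} of a finite point set in the plane is a maximal crossing-free straight-line graph on it. Let $S$ be a set of $n\ge1$ points in the interior of a triangle. Let $S^+$ consist of $S$ and the three \emph{corners} of the triangle, and assume that no three points of $S^+$ are collinear. Besides the sides of the triangle, every triangulation of $S^+$ has $3n$ \emph{inner} edges.

A \emph{3-orientation} of a triangulation directs its inner edges so that every point of $S$ has three out-neighbors (and thus the corners have none). Schnyder \cite{Sch90} showed that every triangulation has one. We call a 3-orientation \emph{centered} if every point of $S$ lies inside the triangle spanned by its out-neighbors. A triangulation is \emph{centered} if it has such an orientation. For example, Schnyder's drawing of any maximal planar graph is centered. So is every \emph{stacked} triangulation, obtained by inserting the points one at a time and joining each to the vertices of the face that contains it.

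\paragraph{Previous work.}
A set of $n$ points in convex position has $C_{n-2}$ triangulations, where $C_m=\frac1{m+1}\binom{2m}{m}$. In general the number depends on the position of the points, and the growth rate of its maximum is unknown.

The first exponential upper bound is due to Ajtai, Chv\'atal, Newborn, and Szemer\'edi \cite{ACNS82}. Arguments that delete a vertex of low degree brought the base down to $59$ \cite{SaSe03}, to $43$ \cite{ShWe06}, and, in the work of Sharir and Sheffer \cite{ShSh11} from which this paper starts, to $30$. Gabrielsson, Sheffer, and Sober\'on \cite{GSS26} recently reached $300/11<27.28$. These proofs bound the largest charge that one vertex can receive, and Sharir and Sheffer point out that a much smaller base calls for a different approach.

From below, the double chain of Garc\'ia, Noy, and Tejel \cite{GNT00} gives the base $8$. Later constructions raised it to $8.48$ \cite{AHHHKV07}, to $8.65$ \cite{DSST13}, and to $9.08$ \cite{RW23}.

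\paragraph{Related problems.}
The closest precedent that we know for a count that is independent of the point set concerns axis-parallel partitions. Ackerman, Barequet, and Pinter \cite{ABP06} proved that the number of guillotine rectangulations of $n$ generic points is always a Schr\"oder number.

As for degrees, Kettner et al.~\cite{KKMSST03} proved that every point set in general position has a pointed pseudo-triangulation of maximum degree $5$. No such statement holds for triangulations, since a vertex of the convex hull can be forced to be adjacent to all other points. We are not aware of an earlier bound for the interior vertices.

\paragraph{Our results.}
Our main theorem (Theorem \ref{th:main}) says that if all pairs of points of $S$ are directed arbitrarily, then exactly one triangulation has a centered orientation that agrees with these directions. It implies the identity
\begin{equation} \label{eq:identity}
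\sum_T \beta(T)\,2^{d(T)} \;=\; 8^n \qquad\mbox{for every $S$.}
\end{equation}
Here $T$ ranges over the triangulations of $S^+$, $\beta(T)$ is the number of centered orientations of $T$, and $d(T)$ is the number of inner edges of $T$ that are incident to a corner. Thus the base $8$, first met in the double chain, is present in every point set.

Table \ref{ta:results} lists the resulting upper bounds. The \emph{defect} of a triangulation is the least number, over its 3-orientations, of points lying outside the triangle of their out-neighbors. We do not improve the upper bound on the number of \emph{all} triangulations. What we prove about that number is that any growth beyond base $8$ comes from triangulations of linear defect.

\begin{table}[ht]
\caption{Upper bounds. The middle column is the bound for all triangulations \cite{GSS26}, which is the only earlier bound that we know for these classes.} \label{ta:results}
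\centering
\begin{tabular}{l|c|l}
\hline\hline
Triangulations of $S^+$ & Previous bound & New bound \\
\hline
stacked & $O(27.28^n)$ & $8^{n-1}$ \\
centered & $O(27.28^n)$ & $8^{n-1}$, tight up to a factor $O(n^{7/2})$ \\
of defect $o(n)$ & $O(27.28^n)$ & $8^{n+o(n)}$, tight \\
\hline
\end{tabular}
\end{table}

The main theorem has two further consequences. In the triangulation defined by random directions, the degree of each individual point obeys an exact law that does not depend on $S$ (Theorem \ref{th:law}). Also, every point set in general position has a convex partition with interior degrees at most $4$, and a triangulation with interior degrees at most $12$ (Theorem \ref{th:bounded}).

The proofs use two classical tools. One is Cauchy's count of sign changes in a plane graph (see \cite{AZ}). The other is the path-following argument of Lemke and Howson \cite{LH64}. The three equations per point in Section \ref{sec:unique} are, in their symmetric form, those behind the polyhedron of Orden and Santos \cite{OS05}. Connelly, Gortler, and Theran \cite{CGT19} combine such equations with Cauchy's count for disc packings. Our new step is to weight the two ends of each edge unequally, according to a tournament, and to apply the count to the overlay of two triangulations.

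\section{Tournaments and Triangulations} \label{sec:setup}

\paragraph{Assumptions and notations.}
An \emph{inner segment} joins two points of $S^+$ that are not both corners. Two segments \emph{cross} if they are distinct and their relative interiors meet. Three points \emph{surround} $p$ if $p$ lies in the interior of their triangle. By general position, a point $p$ that lies in the convex hull of other points of $S^+$ is surrounded by three of them.

A \emph{tournament} $\tau$ on $S$ directs every pair of points of $S$. We always extend it to all inner segments, by directing those that end at a corner towards that corner. An \emph{oriented triangulation} is a triangulation of $S^+$ together with a 3-orientation. It \emph{follows} $\tau$ if each of its arcs is an arc of $\tau$.

\begin{theorem} \label{th:main}
For every tournament $\tau$ on $S$, exactly one centered oriented triangulation follows $\tau$.
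\end{theorem}

We denote this triangulation by $T(\tau)$. Uniqueness is proved in Section \ref{sec:unique}, and existence in Section \ref{sec:exist}.

\paragraph{Two examples.}
For $n=2$ there are two triangulations. Each has one centered orientation and five inner edges at the corners, so (\ref{eq:identity}) reads $2\cdot2^5=8^2$.

Not every triangulation is centered. Take the corners $a=(-10,-10)$, $b=(10,0)$, $c=(-10,10)$, the points $p=(0,0)$, $q=(1,-2)$, $r=(1,2)$, and the inner edges
\[ pa,\ pc,\ qa,\ qb,\ rb,\ rc,\ pq,\ pr,\ qr. \]
Every triple of neighbors that surrounds $p$ contains both $q$ and $r$. In a centered orientation, $q$ and $r$ would therefore both need $qr$ as their third outgoing edge.

\section{Uniqueness} \label{sec:unique}

\paragraph{Sign changes.}
Suppose that the segments at a point carry signs. A \emph{sign change} at that point is an angle between two cyclically consecutive segments of opposite signs. The number of sign changes at a point is even.

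\begin{lemma} \label{le:cauchy}
Let $H$ be a nonempty set of signed inner segments, in which no two segments of the same sign cross. Then some point of $S$ is incident to a segment of $H$ and has at most two sign changes.
\end{lemma}

\begin{proof}
Assume the contrary. Add the three sides of the triangle, without signs, and place a vertex at every crossing. Exactly two segments pass through a crossing, and their signs are opposite, so the new vertex has four sign changes. We obtain a simple plane graph. Let $G$ be a component of it that contains a signed edge, let $E$ be the number of edges of $G$, and let $m\ge1$ be the number of its vertices that are not corners. These $m$ vertices have at least $4m$ sign changes in total.

We count the same sign changes face by face. Every face of $G$ has a boundary walk of some length $k\ge3$. If all edges of the walk are signed, then the sign changes an even number of times along it. This number is at most $2$ for $k=3$ and at most $k$ in general, so it is at most $2k-4$.

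If $G$ contains no corner and has $F$ faces, then Euler's formula bounds the total by $4E-4F=4m-8$, a contradiction.

Otherwise, $G$ contains the whole triangle. We claim that a bounded face with $j$ sides of the triangle on its boundary contributes at most $2k-4-j$. The case $j=0$ was treated above. For $j=1$, at most $k-2\le 2k-5$ of its angles are not at corners. For $j=2$, this number is at most $k-3\le2k-6$. For $j=3$ we have $k\ge4$, since $G$ is connected and is not just the triangle, and then $k-3\le2k-7$. This proves the claim.

Let $F$ now count the bounded faces. Their lengths sum to $2E-3$, their values of $j$ sum to $3$, and $E-F=m+2$. Hence the total is at most
\[ 2(2E-3)-4F-3=4m-1, \]
again a contradiction.
\end{proof}

\begin{lemma} \label{le:circle}
Let $u_1,\dots,u_k$, $k\ge1$, be distinct points of the unit circle, in cyclic order. If nonzero reals $t_i$ satisfy $\sum_i t_i\,(1,u_i)=0$ in $\RR^3$, then the cyclic sequence $t_1,\dots,t_k$ changes sign at least four times.
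\end{lemma}

\begin{proof}
Both signs occur, since $\sum_i t_i=0$. If there are only two changes, then a line strictly separates the points with $t_i>0$ from those with $t_i<0$. So some affine function $f$ has $t_if(u_i)>0$ for all $i$. But the hypothesis gives $\sum_i t_if(u_i)=0$.
\end{proof}

\paragraph{Comparing two triangulations.}
Write $u(p,q)=(q-p)/|q-p|$. In an oriented triangulation, the \emph{direction triangle} of $p\in S$ is the convex hull of the three vectors $u(p,q)$ with $p\to q$. It contains the origin in its interior if and only if the out-neighbors of $p$ surround $p$. The next lemma, with all $z_p=0$, is therefore the uniqueness part of Theorem \ref{th:main}.

\begin{lemma} \label{le:unique}
Let $T$ and $T'$ be oriented triangulations that follow the same tournament $\tau$. Assume that for every $p\in S$, the direction triangles of $p$ in $T$ and in $T'$ have a common interior point $z_p$. Then $T=T'$.
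\end{lemma}

\begin{proof}
Let $\varepsilon\ge0$. For $p\in S$ and $q\in S^+\setminus\{p\}$, put
\begin{equation} \label{eq:kappa}
\kappa_\varepsilon(p,q)=
\begin{cases}
1 & \mbox{if $p\to q$ in $\tau$,}\\
\varepsilon & \mbox{if $q\to p$ in $\tau$.}
\end{cases}
\end{equation}
Introduce an unknown $\omega_{pq}=\omega_{qp}$ for each inner edge of $T$, let $\omega$ vanish on all other segments, and consider the $3n$ equations
\begin{equation} \label{eq:system}
\sum_{q\ne p}\kappa_\varepsilon(p,q)\,\omega_{pq}\,\big(1,u(p,q)\big)=(1,z_p),\qquad p\in S.
\end{equation}
For $\varepsilon=0$ the system splits into $n$ nonsingular $3\times3$ blocks, one for the outgoing edges of each point. The solution of the block of $p$ consists of the barycentric coordinates of $z_p$ in the direction triangle, and these are positive. By continuity, (\ref{eq:system}) has a solution that is positive on all inner edges of $T$ whenever $\varepsilon$ is small. The same holds for $T'$. Fix one $\varepsilon>0$ that works for both, and call the solutions $\omega$ and $\omega'$.

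Suppose that $T$ and $T'$ have different edge sets, so that $\delta=\omega-\omega'$ is not zero. Let $H$ be the support of $\delta$, with the signs of $\delta$. The positive segments belong to $T$ and the negative ones to $T'$, so no two segments of the same sign cross.

The coefficients in (\ref{eq:system}) depend on $\tau$ but not on the triangulation. Subtracting the two systems thus gives
\[ \sum_{q\ne p}\kappa_\varepsilon(p,q)\,\delta_{pq}\,\big(1,u(p,q)\big)=0,\qquad p\in S. \]
All $\kappa_\varepsilon(p,q)$ are positive. By Lemma \ref{le:circle}, every point of $S$ that is incident to $H$ has at least four sign changes, contrary to Lemma \ref{le:cauchy}. Hence $T$ and $T'$ have the same edges, and $\tau$ determines their directions.
\end{proof}

\section{Existence} \label{sec:exist}

Order $S$, and direct each pair from the later point to the earlier one. Inserting the points in this order produces a stacked triangulation, with a centered orientation that follows this tournament. Any other tournament can be reached by reversing one arc at a time. The following lemma therefore completes the proof of Theorem \ref{th:main}.

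\begin{lemma} \label{le:reverse}
Let $\tau'$ be obtained from $\tau$ by reversing one arc $v\to w$, where $v,w\in S$. If a centered oriented triangulation follows $\tau$, then some centered oriented triangulation follows $\tau'$.
\end{lemma}

\begin{proof}
Let $D$ consist of the arcs of $\tau$ and the arc $w\to v$. A \emph{configuration} chooses, for every $p\in S$, three arcs of $D$ that leave $p$ and whose heads surround $p$, so that no two of the chosen segments cross. It may choose both $v\to w$ and $w\to v$. An arc of $D$ is \emph{available} if it is not chosen and its segment crosses no chosen segment. There are three kinds of configurations.

\begin{itemize}
\item Neither arc on $vw$ is chosen. There are $3n$ distinct chosen segments, so the configuration is a centered oriented triangulation. No arc is available.

\item Exactly one arc on $vw$ is chosen. This is again a centered oriented triangulation. The only available arc is the other arc on $vw$.

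\item Both arcs on $vw$ are chosen. There are $3n-1$ distinct chosen segments. Together with the sides, they form a triangulation with one inner edge removed, so one face is a quadrilateral and the others are triangles. Every point of $S$ is surrounded by neighbors, so all angles of the quadrilateral are smaller than $\pi$. Each of its two diagonals is an inner segment different from $vw$, and carries exactly one arc of $D$. Hence exactly two arcs are available.
\end{itemize}

Let $p\to q$ be available. The three chosen arcs that leave $p$ divide the plane into three convex cones, and the direction $p-q$ lies in the interior of exactly one of them. Hence exactly one of the three arcs can be replaced by $p\to q$ so that $p$ remains surrounded. This replacement, which we call a \emph{pivot}, gives another configuration. The discarded arc is available there, and the pivot on it restores the original configuration. Different available arcs give different configurations.

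Pivots thus define a finite undirected graph on the configurations, in which the three kinds have degrees $0$, $1$, and $2$, respectively.

Let $T$ be a centered oriented triangulation that follows $\tau$. If $vw$ is not an edge of $T$, then $T$ also follows $\tau'$. Otherwise, $T$ has degree $1$, and its component is a path. The other end of the path is a centered oriented triangulation $T'\ne T$ with exactly one arc on $vw$. By Lemma \ref{le:unique}, $T'$ does not follow $\tau$. So it uses $w\to v$, and it follows $\tau'$.
\end{proof}

\section{Counting Triangulations} \label{sec:count}

\begin{theorem} \label{th:count}
{\rm(i)} The identity {\rm(\ref{eq:identity})} holds. In particular, $S^+$ has at most $8^{n-1}$ centered triangulations, and at most $8^{n-1}$ stacked triangulations.

\noindent{\rm(ii)} There are sets $S$ of $n$ points for which $S^+$ has $\Omega(8^n/n^{7/2})$ centered triangulations.
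\end{theorem}

\begin{proof}
(i) Choose $\tau$ uniformly at random. An oriented triangulation $T$ has $3n-d(T)$ edges with both ends in $S$, so it follows $\tau$ with probability $2^{d(T)}/8^n$. By Theorem \ref{th:main}, these probabilities sum to $1$ over the centered oriented triangulations. This is (\ref{eq:identity}). Each corner is incident to an inner edge, so $d(T)\ge3$, and the bounds follow.

(ii) We use a variant of the double chain of \cite{GNT00}. Let $n=2m$, and let $a,b,c$ be the corners. Place $p_0=a,\,p_1,\dots,p_m,\,p_{m+1}=c$ evenly along a very flat circular arc that bulges into the triangle. Place $q_0=b,\,q_1,\dots,q_m,\,q_{m+1}=c$ along a second such arc.

Triangulate the convex polygon $p_0\cdots p_{m+1}$ in any of the $C_m$ ways. In each triangle $p_lp_ip_r$ with $l<i<r$, direct $p_i\to p_l$ and $p_i\to p_r$. Every $p_i$ with $1\le i\le m$ is the middle vertex of exactly one triangle, and every edge except $ac$ is directed exactly once. Do the same in the second polygon.

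To triangulate the region between the polygons, start with the edge $p_0q_0$ and increase one of the two indices at a time, until the edge $p_mq_m$ is reached. This can be done in $\binom{2m}{m}$ ways. Direct each new edge away from the point just reached.

Now $p_i$ has the out-neighbors $p_l$, $p_r$, and some $q_j$ with $0\le j\le m$. If the arcs are flat enough, then $p_i$ is very close to an interior point of the segment $p_lp_r$, on the same side as $q_j$. So these three points surround $p_i$. The same holds on the second arc. We obtain $C_m^2\binom{2m}{m}=\Theta(8^n/n^{7/2})$ centered triangulations. For odd $n$, insert one more point as a vertex of degree $3$.
\end{proof}

\paragraph{Triangulations that are not centered.}
Lemma \ref{le:unique} applies to arbitrary 3-orientations, and this gives two extensions. In the first, every triangulation of $S^+$ has a positive weight.

\begin{theorem} \label{th:defect}
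{\rm(i)} Let $\Delta_p(T)$ denote the direction triangle of $p$ in $T$. Summing over all oriented triangulations, we have
\[ \sum_T 2^{d(T)}\prod_{p\in S}\frac{\operatorname{area}\Delta_p(T)}{\pi}\;\le\;8^n. \]
{\rm(ii)} For every integer $1\le k\le n/2$, the number of triangulations of $S^+$ of defect at most $k$ is at most
\[ \left(\frac{224\,(n+3)}{k}\right)^{2k}8^n. \]
\end{theorem}

\begin{proof}
(i) Choose $\tau$ uniformly, and choose the points $z_p$ uniformly in the unit disc, all independently. For each $T$, consider the event that $T$ follows $\tau$ and each $z_p$ is interior to $\Delta_p(T)$. By Lemma \ref{le:unique} these events are disjoint, so their probabilities sum to at most $1$.

(ii) Give each of these triangulations a 3-orientation in which at most $k$ points are not surrounded by their out-neighbors. The three arcs that leave such a point $p$ lie in an open half-plane, so one of them, $p\to q$, lies between the other two. Let $M(T)$ be the set of these middle arcs.

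The diameter of the unit circle through $u(p,q)$ separates the other two vertices of $\Delta_p(T)$. So $(1-\eta)\,u(p,q)$ is interior to $\Delta_p(T)$ for all small $\eta>0$. Consequently, if $M(T)=M(T')$, then the two direction triangles of every point have a common interior point. By Lemma \ref{le:unique}, at most one oriented triangulation with a given set $M$ follows a given tournament. Each of them follows a random tournament with probability at least $8^{-n}$. Hence at most $8^n$ triangulations share a set $M$.

It remains to count the sets $M$. Each is a crossing-free set of at most $k$ arcs, so its segments lie in a triangulation of some $2k$ points of $S^+$. By \cite{ShSh11}, any $2k$ points have at most $30^{2k}$ triangulations. Each of these has at most $6k$ edges, and
\[ \sum_{j\le k}\binom{6k}{j}\le5^k\left(1+\tfrac15\right)^{6k}<15^k. \]
Allowing for the directions of the arcs, the number of sets $M$ is at most
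\[ \binom{n+3}{2k}\,30^{2k}\,15^k\,2^k\le\left(\frac{e\,(n+3)}{2k}\right)^{2k}27000^k\le\left(\frac{224\,(n+3)}{k}\right)^{2k}. \qedhere \]
\end{proof}

For $k=o(n)$ the bound in (ii) is $8^{n+o(n)}$, which is tight by Theorem \ref{th:count}(ii). It also follows that for each $\gamma>8$ there is an $\alpha>0$ with the following property: if $S^+$ has at least $\gamma^n$ triangulations, then all but an exponentially small fraction of them have defect at least $\alpha n$.

\section{Vertex Degrees} \label{sec:degrees}

\subsection{Random tournaments}

The bound of \cite{ShSh11} rests on showing that a uniformly random triangulation has at least $n/30$ points of degree $3$ in expectation. For the random triangulation $T(\tau)$ we can describe the degree of every single point exactly.

\begin{theorem} \label{th:law}
Fix $p\in S$, and choose $\tau$ uniformly at random. Let $3+j$ be the degree of $p$ in $T(\tau)$, and let $\rho$ be the number of corners adjacent to $p$. Let $G_1,G_2,G_3$ be independent of each other and of $\tau$, with $\Pr[G_i=t]=2^{-t-1}$ for $t=0,1,2,\dots$ Then
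\[ j+\sum_{i=1}^{\rho}G_i \quad\mbox{has the same distribution as}\quad G_1+G_2+G_3. \]
In particular, $p$ has degree $3$ with probability at least $1/8$, and its expected degree is at most $6$.
\end{theorem}

\begin{proof}
Fix the arcs of $\tau$ that are not incident to $p$. Let $\mathcal F$ be the set of centered oriented triangulations that agree with them. Direct each pair $\{p,q\}\subseteq S$ towards $p$ independently with probability $y$. In a member of $\mathcal F$, the point $p$ has $j$ in-neighbors and $3-\rho$ out-neighbors in $S$. So Theorem \ref{th:main} gives
\[ \sum_{T\in\mathcal F}y^{j}(1-y)^{3-\rho}=1\qquad(0<y<1). \]
Put $y=z/2$. Under the uniform choice, $T$ has conditional probability $2^{-j-(3-\rho)}$. Averaging over the fixed arcs, we get
\[ \mathbb E\left[z^j(2-z)^{-\rho}\right]=(2-z)^{-3}. \]
Since $\mathbb E[z^{G_i}]=(2-z)^{-1}$, the two distributions have the same generating function. The last assertions follow from $\Pr[G_i=0]=1/2$ and $\mathbb E[G_i]=1$.
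\end{proof}

\subsection{Bounded degrees}

A \emph{convex partition} of a point set is a crossing-free graph on all of its points that divides its convex hull into convex polygons with no points in their interiors.

\begin{theorem} \label{th:bounded}
Every set of at least three points in general position in the plane has a convex partition in which each interior point has degree $3$ or $4$. It also has a triangulation in which each interior point has degree at most $12$.
\end{theorem}

The proof deforms $T(\tau)$ by raising the parameter $\varepsilon$ of (\ref{eq:kappa}) from $0$ to $1$. It uses three standard facts.

\begin{itemize}
\item[(F1)] The crossing-free sets of diagonals of a convex $k$-gon form a simplicial sphere of dimension $k-4$ \cite{Lee89}. Hence the nonnegative weightings of the diagonals with crossing-free support form a space homeomorphic to $\RR^{k-3}$.

\item[(F2)] Let $U$ be an $N$-dimensional manifold without boundary, and let $\Phi:U\times[0,1]\to\RR^N$ be continuous with a compact zero set. If $\Phi(\cdot,0)$ has exactly one zero and is a local homeomorphism there, then $\Phi(\cdot,1)$ has a zero. This is the homotopy invariance of the degree modulo $2$; see \cite[Chapter VIII]{Dold}.

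\item[(F3)] A family of sets is \emph{laminar} if any two members are nested or disjoint. The incidence matrix of a union of two laminar families is totally unimodular \cite[Chapter 41]{Schr03}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:bounded}]
Cut the convex hull into triangles by diagonals between its vertices. The triangles can be treated separately, so it suffices to consider a set $S^+$. Choose coordinates in which its points have distinct abscissae. Every segment at $p$ then goes either to the \emph{left} or to the \emph{right} of $p$.

\medskip\noindent\emph{A local condition.}
Suppose that the segments at $p\in S$ have nonnegative weights. For a real number $s_p$, consider the following condition.
\begin{quote}
$(*)$ On each of the two sides of $p$, the total weight is $2$, the segments of slope less than $s_p$ have total weight at most $1$, and the segments of slope greater than $s_p$ have total weight at most $1$.
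\end{quote}
Under $(*)$, each side has a segment of positive weight with slope at most $s_p$, and one with slope at least $s_p$. So both $(1,s_p)$ and $(-1,-s_p)$ are nonnegative combinations of the vectors $q-p$ for which $pq$ has positive weight. Hence three such points $q$ surround $p$.

\medskip\noindent\emph{The manifold.}
Let $K$ be the set of nonnegative weightings $\omega$ of the inner segments whose support is crossing-free. It is a finite union of closed orthants. Let $U$ be the open subset of $K$ in which every $p\in S$ is surrounded by three of its neighbors in the support.

For $\omega\in U$, the support together with the three sides is connected, since any other component would have an extreme point that is not surrounded. All of its angles inside the triangle are smaller than $\pi$, so it is a convex partition. The weightings near $\omega$ arise by varying the positive weights and by giving small weights to crossing-free diagonals of the faces. Every completion to a triangulation has $3n$ inner edges. So (F1) shows that $U$ is a manifold of dimension $3n$ without boundary.

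\medskip\noindent\emph{The homotopy.}
Fix any tournament $\tau$. For $(\omega,\varepsilon)\in K\times[0,1]$, let the weight of $pq$ \emph{at} $p$ be $\kappa_\varepsilon(p,q)\,\omega_{pq}$. Let $L_p$ and $R_p$ be the total weights at $p$ to the left and to the right. Define
\begin{align*}
A_p(s)&=(\mbox{weight at $p$ of the left segments of slope}\le s)-L_p/2,\\
B_p(s)&=(\mbox{weight at $p$ of the right segments of slope}\le s)-R_p/2,\\
g_p&=\max_s\big(\min\{A_p(s),-B_p(s)\}\big)^+-\max_s\big(\min\{-A_p(s),B_p(s)\}\big)^+,
\end{align*}
where $t^+=\max\{t,0\}$. Only finitely many values of $s$ matter, so the map
\[ \Phi(\omega,\varepsilon)=(L_p-2,\;R_p-2,\;g_p)_{p\in S}\in\RR^{3n} \]
is continuous.

Since $A_p$ and $B_p$ are nondecreasing, the two maxima in $g_p$ cannot both be positive. Thus $g_p=0$ means that $A_p(s)B_p(s)\ge0$ for all $s$. At a zero of $\Phi$, let $s_p$ be the least $s$ with $A_p(s)+B_p(s)>0$. Both functions are nonpositive before $s_p$ and nonnegative at $s_p$, which gives $(*)$.

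So the zero set of $\Phi$ lies in $U\times[0,1]$. It is closed in $K\times[0,1]$. It is also bounded, because each segment counts fully at its tail, and thus $\omega\le2$. Hence it is compact.

At a zero with $\varepsilon=0$, every point of $S$ is surrounded by three of its out-neighbors. The support has at most $3n$ segments, so by Theorem \ref{th:main} it is the set of inner edges of $T(\tau)$. One arc leaving $p$, of weight $t_0$, lies on one side of $p$. The other two, of weights $t_1$ and $t_2$, lie on the other side, and the slope of the first is strictly between their slopes. Directly from the definition, and up to a fixed sign,
\[ 2g_p=\big(\min\{t_0,t_2-t_1\}\big)^+-\big(\min\{t_0,t_1-t_2\}\big)^+ . \]
Thus $\Phi(\cdot,0)$ has exactly one zero, with $(t_0,t_1,t_2)=(2,1,1)$ at every point. Near that zero, the three coordinates belonging to $p$ are $t_0-2$, $t_1+t_2-2$, and $\pm(t_2-t_1)/2$, so the map is affine and invertible. By (F2), $\Phi(\cdot,1)$ has a zero $\omega$. For $\varepsilon=1$, every segment has the same weight at both ends.

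\medskip\noindent\emph{Rounding.}
Keep the numbers $s_p$ of this zero. The nonnegative weightings of the support of $\omega$ that satisfy $(*)$ at every $p\in S$ form a nonempty polytope. Each segment has only one left endpoint, so the sets of segments in the constraints for the right sides form a laminar family. The same is true for the left sides. By (F3), the polytope has an integral point.

In the support of that point, every $p\in S$ has at most two segments on each side and is surrounded by its neighbors. This is the required convex partition.

Finally, triangulate each face by a zigzag path of diagonals, which adds at most two edges at each of its vertices. An interior point lies on at most four faces, so its degree becomes at most $4+2\cdot4=12$.
\end{proof}

\section{Conclusion}

For centered triangulations, the position of the points has no effect on the weighted count, and the extremal base is exactly $8$. The growth rate of the number of all triangulations remains open. Theorem \ref{th:defect}(i) does account for every triangulation, but it gives little weight to those whose direction triangles are thin. Centered orientations avoid this loss, since all of their direction triangles contain the origin. A comparable device for the remaining points would turn the method into a bound for all triangulations.

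Two smaller questions are also left open. We do not know whether $T(\tau)$ can be computed in polynomial time, since we have no polynomial bound on the length of the paths in Lemma \ref{le:reverse}. Nor do we know the best constant that can replace $12$ in Theorem \ref{th:bounded}.

\end{document}
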